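# Revealed Information in First-Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** An analyst knows how the winning bid in a first-price auction is distributed, but sees neither the values, the losing bids, nor the bidders' information. We characterize in closed form the priors that are consistent with these data, for any number $N$ of bidders. A common-value prior is consistent if and only if it dominates the winning bid in the increasing convex order and is dominated by the winner's pseudo-value in the increasing concave order. For arbitrary symmetric priors, a family of convex test functions is exact up to an arbitrarily small change in the highest value. These results require a regularity condition on the data that is implied by the usual monotonicity of pseudo-values. We prove that this condition is necessary and sufficient for the inequalities to be exact, and that without it they are exact up to an error of $2/\sqrt N$. With common values, winning bids also reveal an attainable lower bound on what the bidders jointly know.

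## 1 Introduction

Bids depend on what bidders know about the object and about each other. A researcher seldom has access to that knowledge, and often has no record of any bid but the one that won. What do such data say about values when nothing is assumed about information?

Doval, Eilat, Liu, and Zhou (2024) study this question for a single decision maker. They describe by inequalities the priors under which some information structure generates an observed distribution of actions. Their results carry over to games that reduce to decision problems. Auctions are among their motivating applications, but have no evident reduction of this kind. A losing bid must be optimal for the bidder who makes it, and it must also keep the winner from bidding less. This paper answers the question for the first-price auction.

Suppose an agency sells leases of common value $v$ to $N$ bidders and records only the winning bid $X$, which has distribution $H$ and density $h$. An analyst who believed in independent private values would attribute to the winner the *pseudo-value*
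$$\xi(x)=x+\frac{N}{N-1}\frac{H(x)}{h(x)}. \tag{1}$$
Assume that $\xi$ is increasing, as that model requires. We show that a distribution of $v$ generates $H$ under some information structure if and only if, for all $t$,
$$\mathbb E(v-t)^+\ge \mathbb E(X-t)^+\qquad\text{and}\qquad \mathbb E(t-v)^+\ge \mathbb E(t-\xi(X))^+ .$$
The search over all information structures and equilibria thus reduces to two one-dimensional comparisons.

Sections 3 and 4 contain the main results. Theorem 1 treats every symmetric prior over interdependent values, when $H$ satisfies a condition we call weak regularity. Theorem 2 shows that the same inequalities are sufficient for every continuous $H$, up to an error of $2/\sqrt N$. Theorem 3 gives the common-value characterization above. Theorem 4 shows that it fails for every $H$ that is not weakly regular.

Section 5 determines the least information that winning bids reveal, the restrictions that hold across auctions of different sizes, and what independent losing bids add. Section 6 contains the main construction. It produces equilibria in which each loser copies a bid from a fictitious auction with a lower price.

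Three cases remain outside our exact results. We do not describe the identified set for fixed $N$ when weak regularity fails. For asymmetric priors, we characterize only the distribution of the ordered values. We also do not impose that bidders know their own values.

**Related Literature.** The closest paper is Bergemann, Brooks, and Morris (2017). For each symmetric prior they find the lowest equilibrium distribution of winning bids, give bounds on revenue and surplus, and point out the consequences for identification. The average losing value and the "uniform upward" deviations used below are theirs, and our necessary conditions rearrange their inequality together with a participation constraint. Our contribution is to determine when these conditions are sufficient, for distributions other than the lowest one. Feldman, Lucier, and Nisan (2016) study correlated equilibria of the auction under complete information. Zhang (2026) finds the lowest revenue over Bayes coarse correlated equilibria.

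Syrgkanis, Tamer, and Ziani (2017) formulate the identification problem studied here. With finitely many values and bids, they describe the identified set by a linear program. When only the winning bid is observed, its variables are indexed by entire bid profiles. We solve the continuous version of that problem in closed form.

Pseudo-values are due to Guerre, Perrigne, and Vuong (2000), and ironing to Myerson (1981). Supporting a price by a rival who randomizes near it is a standard device (Blume, 2003). Lemma 3 uses the separation argument of Strassen (1965), and its division of test functions into increasing and decreasing parts parallels Lemma 1 of Doval et al. (2024).

**Mathematical conventions.** All sets and maps are Borel. We write $\mathbb E[Z;A]$ for $\mathbb E[Z\mathbf 1_A]$ and $|m|$ for the mass of a measure $m$. A bounded variable $v$ is a *mean-preserving spread* of a bounded variable $Z$ if their means agree and $\mathbb E(v-t)^+\ge\mathbb E(Z-t)^+$ for all $t$. By Strassen (1965), this holds if and only if they can be coupled so that $\mathbb E[v\mid Z]=Z$.

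## 2 Model

**An auction with given marginals.** There are $N\ge2$ risk-neutral bidders. Their values $v=(v_1,\dots,v_N)$ have a prior $\mu$ with compact support in $[0,\infty)^N$. The prior is *symmetric* if it is invariant under permutations of the bidders. Each bidder submits a bid $b_i\ge0$. The highest bidder wins and pays her bid, and ties are broken uniformly. Write $u_i(b,v)$ for bidder $i$'s payoff.

The analyst observes the distribution function $H$ of the winning bid, or *price*, $X=\max_i b_i$. Throughout, $H$ is continuous and has compact support in $[0,\infty)$.

**Definition 1 (BCE-consistency).** The pair $(\mu,H)$ is *BCE-consistent* if there is a joint distribution of $(v,b)$ with $v\sim\mu$ and $X\sim H$ such that
$$\mathbb E\,u_i(\sigma(b_i),b_{-i},v)\le \mathbb E\,u_i(b,v)\quad\text{for all } i \text{ and all }\sigma:[0,\infty)\to[0,\infty). \tag{O}$$

A distribution satisfying (O) is a Bayes correlated equilibrium, or BCE (Bergemann and Morris, 2016). Every Bayes–Nash equilibrium under every information structure induces a BCE. Conversely, a BCE is an equilibrium outcome when each bidder's signal is her recommended bid.

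Two statistics of the values matter: the highest value and the average of the others,
$$W=\max_i v_i,\qquad L=\frac{\sum_i v_i-W}{N-1}\le W .$$

**Pseudo-values.** Put
$$k=\frac N{N-1},\qquad I(b)=\mathbb E(b-X)^+,\qquad q(u)=\min\{b:H(b)\ge u\}\ \ (0<u\le1),\qquad \bar x=q(1).$$
Define $C(0)=0$ and
$$C(u)=\int_0^u q+k\,I(q(u))=u\,q(u)+\frac{I(q(u))}{N-1}. \tag{2}$$
Let $\bar C$ be the greatest convex function below $C$. The *pseudo-value* $\xi(x)$ is the left derivative of $\bar C$ at $H(x)$. When $H$ has a positive density on an interval, this is formula (1), ironed if it is not monotone. The cumulative rent implied by the pseudo-values is
$$R(b)=\mathbb E[\xi(X)-X;\ X\le b].$$

**Definition 2 (Regularity).** $H$ is *regular* if $C$ is convex. It is *weakly regular* if $2I-R$ is convex.

**Lemma 1.**

(a) $\xi$ is nondecreasing, $\xi(X)>X$ almost surely, and $\mathbb E\,\xi(X)=\mathbb EX+k(\bar x-\mathbb EX)$.

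(b) The function $D=kI-R$ is continuous and nonnegative, and $D(q(u))=C(u)-\bar C(u)$.

(c) $H$ is weakly regular if and only if $2I-R$ is convex on each connected component of $\{D>0\}$.

(d) Every regular $H$ is weakly regular. For $N=2$ the two notions coincide.

Regularity holds whenever (1) is nondecreasing, and in particular when $H$ is log-concave. For a smooth positive density, weak regularity asks only that $(\kappa-x)^3h(x)$ be nonincreasing on each interval where $\xi$ is ironed at the level $\kappa$.

## 3 Basic characterization

**Test functions.** A *test pair* $(\varphi,\psi)$ consists of two convex functions $\mathbb R\to[0,\infty)$ such that, for some $c$, $\varphi$ vanishes on $[c,\infty)$ and $\psi$ vanishes on $(-\infty,c]$. Consider the condition
$$\mathbb E_\mu\max\{\varphi(L),\psi(W)\}\ \ge\ \mathbb E_H\,\varphi(\xi(X))+\mathbb E_H\,\psi(X)\quad\text{for every test pair.} \tag{T}$$
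Its left side depends only on the prior, and its right side only on the data.

Let $\mu^\varepsilon$ be the prior obtained from $\mu$ by adding $\varepsilon$ to the highest value. If several values are highest, one is chosen uniformly.

**Theorem 1 (Interdependent values).**

(i) Every BCE-consistent pair satisfies (T).

(ii) Suppose $H$ is weakly regular and $\mu$ is symmetric. Then (T) holds if and only if $(\mu^\varepsilon,H)$ is BCE-consistent for every $\varepsilon>0$.

All proofs are in Appendix A. Part (i) does not use symmetry, and symmetrizing a prior does not change the law of the ordered values. Up to $\varepsilon$, the theorem therefore gives the identified set for that law with no symmetry assumption.

The $\varepsilon$ cannot be removed in general. Suppose the highest value is almost surely unique and $H$ is the law of $W$. Then (T) holds. But in an equilibrium the highest-value bidder would have to win without ties and pay exactly her value, and she would gain by shading her bid.

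**Necessity.** Two kinds of deviation yield (T). A bidder can bid zero, and she can raise all her bids below some level to that level.

**Lemma 2.** In every BCE with $X\sim H$,
$$\mathbb E[W\mid X]\ge X\qquad\text{and}\qquad \mathbb E[L-\xi(X);\ \xi(X)<t]\le0\ \text{ for all }t.$$

**A single-agent representation.** The first step toward sufficiency turns (T) into restrictions that apply one price at a time.

**Lemma 3.** If $\mu$ is symmetric and (T) holds, then $v\sim\mu$ and $X\sim H$ have a coupling, symmetric in the coordinates of $v$, such that
$$\mathbb E[W\mid X]\ge X\qquad\text{and}\qquad\mathbb E[L\mid X]\le\xi(X). \tag{3}$$

Let $\Delta^*(x)$ be the set of beliefs under which $\mathbb EW\ge x$ and $\mathbb EL\le\xi(x)$. Then (3) places $\mu$ in the Minkowski integral $\int\Delta^*(x)\,dH(x)$. This is the form of the identified set in Doval et al. (2024). Strategic interaction enters through the dependence of the sets $\Delta^*(x)$ on $H$. The second step, in Section 6, supplies losing bids that turn such a coupling into an equilibrium.

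**Beyond weak regularity.** With many bidders, (T) is nearly sufficient for every continuous $H$.

**Theorem 2 (Arbitrary winning-bid distributions).** Let $N\ge5$ and $\delta=1/\sqrt N$. Suppose values and prices lie in $[0,1]$, $\mu$ is symmetric, and (T) holds. Then a BCE-consistent pair $(\mu',H')$ can be obtained from $(\mu,H)$ by moving each value and the price by at most $2\delta$, outside an event of probability $2\delta$. The prior $\mu'$ is symmetric, and it has common values if $\mu$ does.

## 4 BCE-consistency with common values

Now let all bidders have the same value $v$, with distribution $F$. The perturbation in Theorem 1 is then unnecessary, and two one-parameter families of tests suffice. For $c\ge0$ define
$$Z_c=\max\{X,\min\{c,\xi(X)\}\},$$
the point of $[X,\xi(X)]$ closest to $c$.

**Theorem 3 (Common values).** Suppose $H$ is weakly regular. The following are equivalent.

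(a) $(F,H)$ is BCE-consistent.

(b) For all $t$,
$$\mathbb E(v-t)^+\ge\mathbb E(X-t)^+, \tag{4}$$
$$\mathbb E(t-v)^+\ge\mathbb E(t-\xi(X))^+. \tag{5}$$

(c) $v$ is a mean-preserving spread of $Z_c$ for some $c$.

Inequality (4) requires enough high values to justify the high prices. Inequality (5) requires enough low values to explain why no one outbids the low prices.

**Theorem 4 (Weak regularity is necessary).** Suppose $H$ is not weakly regular. For all sufficiently large $c$, the law of $Z_c$ satisfies (4) and (5) but is not BCE-consistent with $H$.

**Example 1.** Let $N=2$ and let $H$ be uniform on $[0,1]$, so that $\xi(x)=3x$. A prior is consistent if and only if
$$\mathbb E(v-t)^+\ge\tfrac12(1-t)^2\ \text{ on }[0,1],\qquad \mathbb E(t-v)^+\ge\tfrac16t^2\ \text{ on }[0,3],\qquad \mathbb Ev\le\tfrac32 .$$

The lowest winning-bid distribution of Bergemann, Brooks, and Morris (2017) is the one whose pseudo-value has law $F$. Its quantile function is $u^{-1/k}\int_0^uF^{-1}(t)\,d(t^{1/k})$. Dominating this distribution is not enough for consistency. If $v=4$ with probability $7/16$ and $v=0$ otherwise, the formula gives $(4-3/\sqrt u)^+\le u$, and (4) holds too. Yet $\mathbb Ev=7/4$, so the data reject this prior.

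## 5 Applications

Values are common throughout this section.

### 5.1 The information that prices reveal

**Corollary 1.** Suppose $H$ is weakly regular and $(F,H)$ is BCE-consistent. Choose $c$ with $\mathbb EZ_c=\mathbb Ev$. Under every information structure that has an equilibrium generating $H$, the expectation of $v$ given all the bidders' signals is a mean-preserving spread of $Z_c$. Under one such structure it equals $Z_c$.

The least information that rationalizes the data thus depends on the prior only through its mean. In Example 1, a mean of $\frac12+\frac{c^2}3$ with $c\le1$ gives a posterior mean of $3X$ at prices below $c/3$, of $c$ at prices between $c/3$ and $c$, and of $X$ at higher prices.

### 5.2 BCE-consistency across auction sizes

Suppose the analyst observes auctions with finitely many different numbers of bidders. The prior is the same for all of them, but information may vary.

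**Corollary 2.** Let each $H_N$ be weakly regular and supported in $[0,\bar v]$, with price $X_N$ and pseudo-value $\xi_N$. Some common-value prior on $[0,\bar v]$ is BCE-consistent with every $H_N$ if and only if
$$\max_N\mathbb EX_N\le\min_N\mathbb E\min\{\bar v,\xi_N(X_N)\}.$$

For such data, this one inequality is the entire testable content of the common-value model.

### 5.3 Observing the losing bids

**Proposition 1.** Suppose all bids are observed and are independent draws from a distribution $G$ with a continuous positive density on a compact interval. Suppose $H=G^N$ is regular, and let $X_2$ be the second-highest bid. A BCE with prior $F$ generates these bids if and only if (5) holds and
$$\mathbb E(v-t)^+\ge\mathbb E(\xi(X_2)-t)^+\quad\text{for all }t. \tag{6}$$

Independent losing bids therefore strengthen (4) and leave (5) unchanged.

## 6 Rationalizing information structures

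Losing bids must lie close enough to the price to keep the winner from bidding less. They must also leave each loser unwilling to bid more. We meet the first requirement with lower bounds on the bids, and the second by raising bids above those bounds.

Let $\theta$ be an auxiliary random variable such that the law of $(v,\theta)$ is symmetric in the coordinates of $v$. Except in the proof of Theorem 2, $\theta$ is the price itself. Let $X\ge0$ and $s\ge0$ be bounded functions of $\theta$ such that $X\sim H$ and
$$\mathbb E[L\mid\theta]\le X+s\le\mathbb E[W\mid\theta],\quad\text{with both equalities when }s=0. \tag{7}$$

**Seats.** A *seat* is a triple (price, floor, claim). The floor is a lower bound on its occupant's bid. The claim bounds the surplus she forgoes by losing. Given $\theta$, create $N$ seats as follows.

- If $s=0$, all $N$ seats are $(X,X,0)$.
- If $s>0$, there is a winning seat $(X,X,0)$, a supporting seat $(X,Y,s)$, and $N-2$ seats $(X,0,s)$. The floor $Y$ is independent of $v$ given $\theta$, with
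$$\Pr(Y\le y\mid\theta)=\frac{s}{s+X-y},\qquad0\le y\le X. \tag{8}$$

Let $m(A)$ be the expected number of seats in a set $A$, and let $m_t$ be the restriction of $m$ to prices at most $t$. Thus $|m_t|=NH(t)$.

**A demand and supply problem.** Suppose a bidder raises her bid to $b$. In each seat with price at most $b$, she gains at most the claim and loses $b$ minus the price. Claims therefore act as demands. Each seat acts as a supply that accrues at unit rate once $b$ passes its price.

We match each seat that has a claim to a *parent* seat whose supply covers it, and we give it the parent's bid. Among seats that share a bid, demand then never exceeds supply. To respect the floors, a parent's floor must be at least that of its child. Two conditions make this matching possible.

**Proposition 2.** Suppose that (7) and the following conditions hold.

(A) $(N-1)\,\mathbb E[s;\,X\le b]\le N\,I(b)$ for all $b$.

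(B) The measure $m$ weighted by claims equals $\int\gamma_t\,dt$, where $\gamma_t$ is concentrated on seats with price $t$ and
$$\gamma_t(\text{floor}>y)\le m_t(\text{floor}>y)\quad\text{for all }0\le y<t.$$

Then there is a BCE in which the values and the winning bid have the joint law of $(v,X)$.

**Lemma 4.** If $\theta=X$ and $s\le\xi(X)-X$, then (A) holds. If in addition $H$ is weakly regular, then (B) holds.

The constant $2$ in Definition 2 counts the seats with positive floors when $s>0$: the winning seat and the supporting seat.

## A Omitted proofs

The proofs in Appendix A.5 use only Lemma 1, so their conclusions are available in Appendices A.2–A.4.

### A.1 Omitted proofs from Section 2

The function $C$ is nondecreasing and left-continuous, hence lower semicontinuous. It follows that $\bar C$ is continuous and that the set of *contact points* $\{C=\bar C\}$ is closed and contains $0$ and $1$. On each complementary interval, $\bar C$ is affine. Since $H$ is continuous, $H(X)$ is uniform, $H(q(u))=u$, and $X=q(H(X))$ almost surely.

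**Proof of Lemma 1.** (a) Monotonicity follows from the convexity of $\bar C$. Given $u\in(0,1)$, let $\omega$ be the smallest contact point with $\omega\ge u$. The left derivatives of $\bar C$ at $u$ and $\omega$ agree. By convexity and (2),
$$\xi(q(u))\ge\frac{C(\omega)}{\omega}>q(\omega)\ge q(u). \tag{9}$$
Finally, $\mathbb E\,\xi(X)=\bar C(1)=C(1)$.

(b) We have $R(b)=\bar C(H(b))-\int_0^{H(b)}q$. This gives continuity and the formula for $D(q(u))$. If $H(b)>0$, then $q(H(b))\le b$, so $D(b)\ge D(q(H(b)))\ge0$. If $H(b)=0$, then $D(b)=0$.

(c) Write $f=2I-R=(2-k)I+D$, and note that $(2-k)I$ is convex. Suppose $f$ is convex on each component but is not convex. Then for some affine $\ell$ and some $a<b$, the function $f-\ell$ vanishes at $a$ and $b$ and is positive somewhere between them. Let $z$ be its largest maximizer on $[a,b]$.

Near $z$ there is a convex $g\le f$ with $g(z)=f(z)$: take $g=f$ if $D(z)>0$, and $g=(2-k)I$ otherwise. The convex function $g-\ell$ has a local maximum at $z$, so it is constant near $z$. Points slightly to the right of $z$ then also maximize $f-\ell$, a contradiction. The other direction is immediate.

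(d) If $H$ is regular, then $D(X)=0$ almost surely. Hence $R$ is constant on each component of $\{D>0\}$, and (c) applies. If $N=2$ and $H$ is weakly regular, then $D=2I-R$ is convex and nonnegative and vanishes at $0$ and $\bar x$. So it vanishes between them, and $C=\bar C$. ∎

### A.2 Omitted proofs from Section 3

**Proof of Lemma 2.** A zero bid earns a nonnegative payoff, so (O) gives $\mathbb E[u_i;\,b_i\in B]\ge0$ for every set $B$. Summing over $i$ yields $\mathbb E[W-X;\,X\in B]\ge0$, which is the first claim.

Next let bidder $i$ replace every bid at most $b$ by $b+\varepsilon$, and let $\varepsilon\downarrow0$. We obtain
$$\mathbb E[v_i-b;\,X\le b]\le\mathbb E[u_i;\,X\le b].$$
Sum over $i$, using $\sum_i u_i\le W-X$ and $\sum_iv_i=W+(N-1)L$. The result is $\mathbb E[L-X;\,X\le b]\le kI(b)$. At $b=q(u)$ it reads $\mathbb E[L;\,H(X)\le u]\le C(u)$.

Up to a null set, $\{\xi(X)<t\}$ equals $\{H(X)\le u\}$ for some $u$. This $u$ is a contact point, because $\bar C$ is affine near every other point. Hence $C(u)=\bar C(u)=\mathbb E[\xi(X);\,\xi(X)<t]$. ∎

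**Proof of Lemma 3.** Let $\bar v$ bound all values and prices, and put $T=\{(l,w):0\le l\le w\le\bar v\}$. Let $\mathcal K$ be the set of laws on $T$ that can be coupled with $X\sim H$ so that (3) holds. It is convex. It is also weakly compact, since the law of $X$ is fixed and (3) can be tested against nonnegative continuous functions of $X$.

Suppose the law of $(L,W)$ under $\mu$ is not in $\mathcal K$. By separation, there is a continuous $p$ on $T$ with
$$\mathbb E_\mu\,p(L,W)<\min_{\eta\in\mathcal K}\int p\,d\eta .$$
By uniform approximation, we may assume that $p$ is affine on the cells of a finite triangulation. We may also assume that $\min p=0$. Minimizing over probability measures $\eta$ on $T$, define
$$\varphi(t)=\min\Big\{\int p\,d\eta:\int l\,d\eta\le t\Big\}\ \ (t\ge0),\qquad \psi(t)=\min\Big\{\int p\,d\eta:\int w\,d\eta\ge t\Big\}\ \ (t\le\bar v).$$
We can restrict $\eta$ to the vertices of the triangulation, so both functions are convex and piecewise affine. Extend them affinely to $\mathbb R$. They form a test pair whose cutoff is the $w$-coordinate of any minimizer of $p$. Point masses show that $p(l,w)\ge\max\{\varphi(l),\psi(w)\}$.

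Fix a price $x<\xi(x)$, and consider the segment joining a minimizer for $\psi(x)$ to a minimizer for $\varphi(\xi(x))$. Since $l\le w$, each point of the segment satisfies at least one of the constraints $\int w\,d\eta\ge x$ and $\int l\,d\eta\le\xi(x)$. Each constraint defines a nonempty closed subset of the segment, so by connectedness some $\eta_x$ satisfies both. Moreover,
$$\int p\,d\eta_x\le\varphi(\xi(x))+\psi(x).$$
These are finitely many linear inequalities in the vertex weights, so $\eta_x$ can be chosen measurably in $x$. Then $\eta=\int\eta_x\,dH(x)$ lies in $\mathcal K$, and (T) gives
$$\int p\,d\eta\le\mathbb E\varphi(\xi(X))+\mathbb E\psi(X)\le\mathbb E_\mu\max\{\varphi(L),\psi(W)\}\le\mathbb E_\mu\,p(L,W),$$
a contradiction.

So $(L,W)$ and $X$ have a coupling satisfying (3). Complete it by drawing $v$ from $\mu$ conditional on $(L,W)$, independently of $X$. This conditional law is symmetric. ∎

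**Proof of Theorem 1.** (i) Fix a test pair with cutoff $c$, and abbreviate $\xi=\xi(X)$. Then
$$\mathbb E\max\{\varphi(L),\psi(W)\}\ge\mathbb E[\varphi(L);\,\xi<c]+\mathbb E[\psi(W);\,\xi\ge c].$$
Since $\psi$ is convex and nondecreasing, Jensen's inequality and Lemma 2 bound the second term below by $\mathbb E[\psi(X);\,\xi\ge c]$. This equals $\mathbb E\psi(X)$, because $X<\xi$.

For the first term, let $\lambda$ be minus the right derivative of $\varphi$. It vanishes on $[c,\infty)$, and $\lambda(z)=\int\mathbf 1\{z<t\}\,\varphi''(dt)$. Convexity and Lemma 2 give
$$\mathbb E[\varphi(L);\,\xi<c]\ge\mathbb E\varphi(\xi)+\mathbb E[\lambda(\xi)(\xi-L)]\ge\mathbb E\varphi(\xi).$$

(ii) If every $(\mu^\varepsilon,H)$ is consistent, apply (i) and let $\varepsilon\downarrow0$. Conversely, assume (T). Take the coupling of Lemma 3 and add $\varepsilon$ to the highest value. This preserves symmetry and $L$, and it makes $\mathbb E[W\mid X]>X$. Put $\theta=X$ and
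$$s=\min\{\mathbb E[W\mid X],\,\xi(X)\}-X. \tag{10}$$
Then $s>0$ and (7) holds. Lemma 4 and Proposition 2 complete the proof. ∎

**Proof of Theorem 2.** Take the coupling of Lemma 3. Unless values are common, add $\delta$ to the highest value. Define $s$ by (10). Then (7) holds, and (A) holds by Lemma 4. Now make two changes, including all the new randomness in $\theta$.

1. Add one independent uniform draw from $[0,\delta]$ to the price and to every value, keeping $s$ fixed.
2. With probability $2\delta$, replace the outcome by a common value that is uniform on $[0,2]$, a price equal to that value, and $s=0$.

Both changes preserve (7). The first preserves (A) by averaging its translates. The second preserves (A) because the new outcomes have no claims.

To check (B), note that after the first change the price has a conditional density at most $1/\delta$ given its original level. So the measures $\gamma_t$ exist, and they vanish for $t>2$. By (8), $s\Pr(Y>y\mid\theta)\le t-y$ at price $t$. Therefore $\gamma_t(\text{floor}>y)\le(t-y)/\delta$. For $0\le y<t\le2$, the seats created by the second change alone give
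$$m_t(\text{floor}>y)\ge N\cdot2\delta\cdot\frac{t-y}2=\frac{t-y}\delta .$$
Proposition 2 now applies. ∎

### A.3 Omitted proofs from Section 4

**Proof of Theorem 3.** For (a) ⇒ (b), apply Theorem 1(i) to the test pairs $(0,(\cdot-t)^+)$ and $((t-\cdot)^+,0)$.

For (b) ⇒ (c), inequality (4) at $t=0$ gives $\mathbb Ev\ge\mathbb EZ_0$. For $t$ above all values and prices, (5) gives $\mathbb Ev\le\mathbb EZ_t$. By continuity, $\mathbb EZ_c=\mathbb Ev$ for some $c$. Now
$$(Z_c-t)^+=(X-t)^+\ \text{ for }t\ge c,\qquad(t-Z_c)^+=(t-\xi(X))^+\ \text{ for }t\le c .$$
Since the means agree, (4) and (5) give $\mathbb E(v-t)^+\ge\mathbb E(Z_c-t)^+$ for every $t$.

For (c) ⇒ (a), Strassen's theorem gives a coupling with $\mathbb E[v\mid X]=Z_c$. Put $\theta=X$ and $s=Z_c-X$. Then (7) holds and $0\le s\le\xi(X)-X$. Apply Lemma 4 and Proposition 2. ∎

**Proof of Theorem 4.** The law of $Z_c$ satisfies (4) and (5) because $X\le Z_c\le\xi(X)$.

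By Lemma 1(c), $2I-R$ fails to be convex on some component $J$ of $\{D>0\}$. This component has positive probability, since otherwise $R$ would be constant on it. By Lemma 1(b), the quantiles $u$ with $q(u)\in J$ lie in a single complementary interval $(\alpha,\omega)$ of the contact set. Let $\kappa$ be the slope of $\bar C$ there. Then $\xi(X)=\kappa$ almost surely on $\{X\in J\}$. Also $D(q(\omega))=0$, so $J\subset(0,q(\omega))$, and $q(\omega)<\kappa$ by (9).

Fix $c>\max\{\kappa,\bar x\}$, so that $Z_c=\min\{c,\xi(X)\}$. Suppose a BCE generates $H$ from the law of $Z_c$. We show that $2I-R$ is then convex on $J$.

*Step 1: the price determines the value.* For $t<c$, the events $\{\xi(X)<t\}$ and $\{v<t\}$ have the same probability. Lemma 2 gives $\mathbb E[v;\,\xi(X)<t]\le\mathbb E[v;\,v<t]$. Hence
$$\mathbb E\big[(v-t)\big(\mathbf 1\{\xi(X)<t\}-\mathbf 1\{v<t\}\big)\big]\le0 .$$
The integrand is nonnegative, and it is positive on $\{v<t\le\xi(X)\}$. So the two events coincide almost surely. It follows that $v=Z_c$ almost surely, and $v=\kappa$ on $\{X\in J\}$.

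*Step 2: two deviations.* Take $a<b$ in $J$. Let $\pi=H(b)-H(a)$, and let $\pi_1$ be the probability that $X\in(a,b]$ and exactly one bid exceeds $a$. In total, bids in $(a,b]$ earn $R(b)-R(a)$.

Let one bidder move all her bids in $(a,b]$ to $b+\varepsilon$, or alternatively to $a+\varepsilon$. Summing (O) over bidders and letting $\varepsilon\downarrow0$ gives
$$(\kappa-b)(2\pi-\pi_1)\le R(b)-R(a),\qquad(\kappa-a)\pi_1\le R(b)-R(a).$$
Therefore
$$2\pi\le\big(R(b)-R(a)\big)\Big(\frac1{\kappa-a}+\frac1{\kappa-b}\Big). \tag{11}$$

*Step 3: convexity.* Change variables to $z=1/(\kappa-x)$, and put $g(z)=R(x)$. On $J$ we have $dR=(\kappa-x)\,dH$, so $\pi=\int_{z_a}^{z_b}z\,dg$. Integration by parts turns (11) into
$$\frac{g(z_a)+g(z_b)}2\le\frac1{z_b-z_a}\int_{z_a}^{z_b}g(z)\,dz .$$
A continuous function that is not concave lies strictly below a chord on some open interval, which would violate this inequality. So $g$ is concave.

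Thus $R$ is locally Lipschitz on $J$, and $(\kappa-x)^2r(x)$ is nonincreasing, where $r$ is the right derivative of $R$. As measures on $J$,
$$dr\le\frac{2r\,dx}{\kappa-x}=2\,dH .$$
Hence $2I-R$ is convex on $J$, a contradiction. ∎

### A.4 Omitted proofs from Section 5

**Proof of Corollary 1.** The conclusions of Lemma 2 involve $v$ only through $\mathbb E[v\mid X]$. The proofs of Theorem 1(i) and of (b) ⇒ (c) in Theorem 3 therefore show that $\mathbb E[v\mid X]$ is a mean-preserving spread of $Z_c$. Here $Z_c$ is determined by its mean, since it is pointwise monotone in $c$.

The price is independent of $v$ given the signals. So the expectation of $v$ given all signals is a mean-preserving spread of $\mathbb E[v\mid X]$. In the equilibrium constructed for Theorem 3, the signals are the bids, and the proof of Proposition 2 gives $\mathbb E[v\mid b]=Z_c$. ∎

**Proof of Corollary 2.** Necessity follows from (4) at $t=0$ and (5) at $t=\bar v$. For sufficiency, take the prior on $\{0,\bar v\}$ whose mean lies between the two sides of the inequality. For each $N$, some $Z_c$ with $c\in[0,\bar v]$ has this mean. It takes values in $[0,\bar v]$, so the prior is a mean-preserving spread of it. Apply Theorem 3. ∎

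**Proof of Proposition 1.** Let $M_i$ be the highest bid of $i$'s rivals. Formula (1) with $H=G^N$ shows that $bG(b)^{N-1}=\mathbb E[\xi(M_i);\,M_i<b]$ for $b$ in the support of $G$. By independence, a bidder who is told $b_i$ and bids such a $b$ earns
$$\mathbb E\big[(v-\xi(M_i))\mathbf 1\{M_i<b\}\mid b_i\big]. \tag{12}$$
Bids outside the support do no better than its endpoints.

For necessity, consider capping one's bid at $b$. Summing (O) over bidders gives $\mathbb E[v-\xi(X_2);\,X_2>b]\ge0$. Choose $b$ so that $\{X_2>b\}=\{\xi(X_2)>t\}$ almost surely. This yields (6), and (5) follows from Theorem 3.

For sufficiency, repeat the argument for (b) ⇒ (c) in Theorem 3 with $\xi(X_2)$ as the lower endpoint in place of $X$. With Strassen's theorem, it gives a coupling of $v$ and the bids under which $\xi(X_2)\le\mathbb E[v\mid b]\le\xi(X)$. By (12), raising a bid adds only events with $M_i=X$, where the conditional mean of the integrand is nonpositive. Lowering it removes only events with $M_i=X_2$, where that mean is nonnegative. ∎

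### A.5 Omitted proofs from Section 6

**Proof of Proposition 2.** Write $x(e)$, $y(e)$, and $s(e)$ for the price, floor, and claim of a seat $e$.

*Step 1: parents.* We construct a Markov kernel $K$ on seats with two properties.

(P1) Each seat either is its own parent, or almost surely has a parent with a strictly lower price and a weakly higher floor. Seats with zero claim are their own parents.

(P2) For every $b\ge0$, as measures on seats,
$$\int_{x(e)\le b}s(e)K(e,\cdot)\,m(de)\ \le\ \int_0^bm_t\,dt\ =\ (b-x(\cdot))^+\,m .$$

Split $\gamma_t=\gamma_t^++\gamma_t^0$ according to whether the floor is positive or zero. By (B) at $y=0$, we have $|\gamma_t^+|\le m_t(\text{floor}>0)$. Let $n_t\le m_t$ be the part of $m_t$ of mass $|\gamma_t^+|$ that has the highest floors, taking a constant fraction of the seats at the cutoff floor. By (B), for all $y\ge0$,
$$n_t(\text{floor}>y)=\min\{|\gamma_t^+|,\ m_t(\text{floor}>y)\}\ge\gamma_t^+(\text{floor}>y).$$
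Couple the floors under $\gamma_t^+$ and $n_t$ by quantiles, and draw the parent from $n_t$ conditional on its floor. This defines $K$ on seats with price $t$, positive floor, and positive claim. It weakly raises floors and satisfies $\gamma_t^+K=n_t$.

The unused supply at $t$ has mass $\rho(t)=|m_t-n_t|$. Condition (A) says that $\int_0^b|\gamma_t|\,dt\le\int_0^b|m_t|\,dt$. Therefore
$$\int_0^b|\gamma_t^0|\,dt\le\int_0^b\rho(t)\,dt .$$
Let $\tau(b)\le b$ be the least nonnegative number with $\int_0^{\tau(b)}\rho=\int_0^b|\gamma^0_t|\,dt$. The map $\tau$ carries $|\gamma_t^0|\,dt$ on $[0,b]$ to $\rho(t)\,dt$ on $[0,\tau(b)]$. Let a seat with price $t$, zero floor, and positive claim draw its parent from $(m_{\tau(t)}-n_{\tau(t)})/\rho(\tau(t))$. Then
$$\int_0^b\gamma_tK\,dt=\int_0^bn_t\,dt+\int_0^{\tau(b)}(m_t-n_t)\,dt\le\int_0^bm_t\,dt,$$
which is (P2).

The construction uses only quantile functions and regular conditional distributions, so $K$ is measurable. Since $H$ has no atoms, $m_t$ gives no mass to the price $t$, and parents almost surely have strictly lower prices. The seats with positive claim at which the construction is undefined or violates (P1) form an $m$-null set. Make those seats, and all seats with zero claim, their own parents. This secures (P1) and does not affect (P2).

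*Step 2: bids.* Run the Markov chain $K$ from a seat $e$. Floors weakly rise, prices weakly fall, and each floor is at most its price. So the floors converge to a point of $[y(e),x(e)]$. Let $\Pi(e,\cdot)$ be the law of this limit. The Markov property gives $\Pi=K\Pi$. If $y(e)<x(e)$, then (P1) shows that the limit is strictly below $x(e)$.

Draw $(v,\theta)$ and the $N$ seats. Designate a highest-value bidder, chosen uniformly, and give her the seat $(X,X,0)$. Assign the remaining seats uniformly at random. The occupant of seat $e$ is told a bid drawn independently from $\Pi(e,\cdot)$, and nothing else.

The winning bid is $X$. If $s>0$, then $Y<X$ and $X>0$ almost surely, so the designated bidder wins without a tie. If $s=0$, everyone bids $X$.

By symmetry, each bidder's seat has law $m/N$. Given $\theta$ and the identity of the designated bidder, the seats and bids are independent of $v$. Conditional on all of these variables, a bidder's expected value is therefore $\mathbb E[W\mid\theta]$ if she is designated and $\mathbb E[L\mid\theta]$ otherwise. We compute payoffs with these conditional values. By (7), all payoffs are zero when $s=0$.

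*Step 3: upward deviations.* Suppose the occupant of seat $e$ raises her bid to $b$. Her gain is at most
$$g_b(e)=s(e)\mathbf 1\{x(e)\le b\}-(b-x(e))^+ .$$
Indeed, in a seat $(X,X,0)$ her gain is exactly $-(b-X)$. In any other seat she was losing, and her value is at most $X+s$. Her gain is then at most $s-(b-X)$ if $X<b$, at most $s$ if $X=b$, and zero if $X>b$.

For every set $B$ of bids, $\Pi=K\Pi$ and (P2) give
$$\int_{x(e)\le b}s(e)\Pi(e,B)\,m(de)\le\int(b-x(e))^+\,\Pi(e,B)\,m(de).$$
Thus $\mathbb E[g_b(e_i)\mid b_i]\le0$ almost surely, where $e_i$ is bidder $i$'s seat. Fix a regular conditional distribution given $b_i$. Outside one null set, the inequality holds for all rational $b$. By right-continuity of $g_b$ in $b$, it then holds for all $b$. No upward deviation is profitable.

*Step 4: downward deviations.* If $s=0$ or the bidder is not designated, lowering her bid leaves her payoff at zero. Otherwise her bid is $X$, a function of $\theta$, and she earns $w=\mathbb E[W\mid\theta]-X\ge s$. A bid $b<X$ can win only if $Y\le b$, because the supporting bid is at least $Y$. By (8), conditional on $\theta$ it earns at most
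$$(w+X-b)\,\frac s{s+X-b}\le w .$$
Steps 3 and 4 establish (O). ∎

**Proof of Lemma 4.** By Lemma 1(b), $\mathbb E[s;\,X\le b]\le R(b)\le kI(b)$. This is (A).

Suppose $2I-R$ is convex. Then $R$ is locally Lipschitz, and its right derivative $r$ satisfies
$$r(t)\le r(z)+2\big(H(t)-H(z)\big)\quad\text{for }z\le t. \tag{13}$$
Since $r(x)\,dx=(\xi(x)-x)\,dH(x)$, the measure $s\,dH$ has density $r(t)s(t)/(\xi(t)-t)$. It is carried by the prices $t$ with $t<\xi(t)<\infty$ and $s(t)\le\xi(t)-t$. So the measures $\gamma_t$ exist, and we may set $\gamma_t=0$ at all other prices.

Fix such a price $t$, and let $0\le y<t$. Only supporting seats have both a positive claim and a positive floor. By (8), and because $s/(s+t-y)$ increases with $s$,
$$\gamma_t(\text{floor}>y)=\frac{r(t)\,s(t)}{\xi(t)-t}\cdot\frac{t-y}{s(t)+t-y}\le\frac{r(t)(t-y)}{\xi(t)-y}. \tag{14}$$

Next consider an auction with price $z\in(y,t]$. One seat has floor $z$. Since $z+s(z)\le\xi(z)\le\xi(t)$, a second seat has a floor above $y$ with probability at least $(z-y)/(\xi(t)-y)$. This is also true when $s(z)=0$. Hence
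$$m_t(\text{floor}>y)\ge\int_y^t\Big(1+\frac{z-y}{\xi(t)-y}\Big)\,dH(z). \tag{15}$$

Finally, integrate (13) over $z\in[y,t]$:
$$r(t)(t-y)\le\int_y^t\big[\xi(z)-z+2(z-y)\big]\,dH(z)\le\int_y^t\big[(\xi(t)-y)+(z-y)\big]\,dH(z).$$
Dividing by $\xi(t)-y$ shows that the right side of (14) is at most the right side of (15). This is (B). ∎
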